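\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\tilde{\Omega}}
\newcommand{\F}{\mathcal{F}}

\title[Area-preserving maps of surfaces with boundary]
{On the mean curvature flow of area-preserving diffeomorphisms between surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mean curvature flow of graphs of area-preserving diffeomorphisms between compact surfaces of constant curvature with strictly convex boundary, and prove that it exists for all time and converges exponentially. As an application we decide when two such surfaces, of any topological type, are related by a minimal Lagrangian diffeomorphism, and we classify these diffeomorphisms.
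\end{abstract}

\maketitle

\section{Introduction}

R.P. Thomas and S.T. Yau \cite{TY} proposed to find minimal Lagrangian submanifolds as limits of the mean curvature flow. One of the few settings in which this works without smallness or symmetry is that of area-preserving diffeomorphisms between closed surfaces of the same constant curvature. M.T. Wang \cite{W1,W2} proved that the graph of such a map flows for all time and converges to a minimal Lagrangian graph. K. Smoczyk \cite{Sm} obtained this independently for nonpositive curvature under an angle condition, and P.H. Lee \cite{Le} has recently coupled the flow with the Ricci flow. For hyperbolic surfaces the limit is the minimal Lagrangian diffeomorphism of F. Labourie \cite{La} and R. Schoen \cite{Sc}. Such maps were later constructed on the hyperbolic plane \cite{BS} and on cone surfaces \cite{To}.

Let $\Omega$, $\tO$ be compact connected oriented surfaces of the same constant curvature $K\in\R$, whose boundaries are nonempty, smooth and of positive geodesic curvature. All diffeomorphisms are understood to preserve orientation and to be smooth up to the boundary. A diffeomorphism $f:\Omega\to\tO$ is \emph{minimal Lagrangian} if it preserves area and its graph
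$$\Sigma=\{(x,f(x))\mid x\in\Omega\}$$
is a minimal surface in $\Omega\times\tO$. For planar domains of equal area such maps exist by a theorem of P. Delano\"e \cite{D}, and an example of J. Urbas \cite{U2} shows that convexity cannot be dropped. S. Brendle \cite{B} proved existence and uniqueness for domains in the hyperbolic plane. In these results the surfaces are discs, and Brendle's proof uses a uniformly convex function on $\Omega$, which cannot exist if $\Omega$ contains a closed geodesic. To our knowledge two problems have remained open: to extend Wang's theorem to surfaces with boundary, and to extend Brendle's theorem to surfaces that are not simply connected. We solve both.

We recall what is known about related flows with boundary. O.C. Schn\"urer and K. Smoczyk \cite{SS} treated Hessian and Gauss curvature flows with prescribed gradient image. R.L. Huang \cite{H} did the same for the Lagrangian mean curvature flow of a convex potential in $\R^n$, and recovered the minimal Lagrangian graphs of S. Brendle and M. Warren \cite{BW}. These are flows of gradient maps, and they do not preserve area. C.G. Evans, B. Lambert and A. Wood \cite{ELW} introduced a Lagrangian mean curvature flow whose boundary lies on a second Lagrangian mean curvature flow. They proved short-time existence, and convergence for certain equivariant discs. In our problem the boundary of $\Sigma$ slides along the fixed Lagrangian tori $\partial\Omega\times\partial\tO$.

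To state the boundary condition we need some notation. Objects on $\tO$ carry a tilde. Along $\partial\Omega$ let $\nu$ be the inner unit normal, $\tau$ the unit tangent for which $(\tau,\nu)$ is positively oriented, and $\kappa>0$ the geodesic curvature. An isotopy class of diffeomorphisms matches the components $\Gamma_1,\dots,\Gamma_m$ of $\partial\Omega$ with the components $\tilde\Gamma_1,\dots,\tilde\Gamma_m$ of $\partial\tO$. Suppose that
\begin{equation}\label{bal}
|\Omega|=|\tO|,\qquad \int_{\Gamma_j}\kappa\,ds=\int_{\tilde\Gamma_j}\tilde\kappa\,d\tilde s=:k_j,\quad 1\le j\le m.
\end{equation}
Fix coordinates $\phi,\tilde\phi\in\R/k_j\mathbb Z$ on $\Gamma_j,\tilde\Gamma_j$ with $d\phi=\kappa\,ds$ and $d\tilde\phi=\tilde\kappa\,d\tilde s$. A \emph{marking} of $f$ is a choice of lifts $\psi_j:\R\to\R$ of the maps $f|_{\Gamma_j}$ in these coordinates. A \emph{marked isotopy} is an isotopy along which the lifts vary continuously.

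If $f$ preserves area, then in the frames $(\tau,\nu)$ and $(\tilde\tau,\tilde\nu)$ we have on $\partial\Omega$
\begin{equation}\label{ab}
df=\begin{pmatrix}a&b\\0&a^{-1}\end{pmatrix},\quad a>0,\qquad \beta:=-\arctan\frac{b}{a+a^{-1}}\in\Big(-\frac\pi2,\frac\pi2\Big).
\end{equation}
Here $\beta$ is the rotation angle in the polar decomposition of this matrix. The \emph{boundary phase} of a marked area-preserving diffeomorphism is the function
$$P[f]=\beta+\psi_j(\phi)-\phi\qquad\text{on }\Gamma_j .$$
For $c\in\R^m$ we write $P[f]=c$ if $P[f]\equiv c_j$ on each $\Gamma_j$. We consider the problem
\begin{equation}\label{flow}
\left\{\begin{aligned}
\partial_tf&=g^{ij}\nabla_i\nabla_jf, && t>0,\quad x\in\Omega,\\
f(\Omega)&=\tO,\quad P[f]=c, && t>0,\\
f&=f_0, && t=0,
\end{aligned}\right.
\end{equation}
where $g$ is the induced metric of the graph and $\nabla$ is given by the Levi-Civita connections of $\Omega$ and $\tO$. The first equation is the mean curvature flow in nonparametric form. By a solution we mean a family of marked area-preserving diffeomorphisms $f_t$, smooth on $\Omega\times\{t>0\}$, such that $f_t$ and its lifts converge uniformly to $f_0$ and its lifts as $t\to0$. Our main results are the following.

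\begin{theorem}\label{t1}
Assume \eqref{bal}. Let $f_0:\Omega\to\tO$ be a marked area-preserving diffeomorphism with lifts $\psi_j$, and let $c\in\R^m$ satisfy
\begin{equation}\label{init}
|\psi_j(\phi)-\phi-c_j|<\frac\pi2\qquad\text{on }\Gamma_j,\quad 1\le j\le m.
\end{equation}
Then \eqref{flow} has a solution for all $t>0$, and the maps $f_t$ are uniformly bi-Lipschitz. As $t\to\infty$ they converge exponentially, in every $C^k(\Omega)$, to a minimal Lagrangian diffeomorphism $f_\infty$ with $P[f_\infty]=c$ in the marked isotopy class of $f_0$. If $P[f_0]=c$, the solution is of class $C^{2+\gamma,1+\gamma/2}$ up to $t=0$ for $0<\gamma<1$, and it is unique in this class.
\end{theorem}

\begin{theorem}\label{t2}
An isotopy class of diffeomorphisms $\Omega\to\tO$ contains a minimal Lagrangian diffeomorphism if and only if \eqref{bal} holds. In that case, in each corresponding marked isotopy class, $f\mapsto P[f]$ is a bijection from the set of minimal Lagrangian diffeomorphisms onto $\R^m$.
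\end{theorem}

\begin{remark}
Along any smooth mean curvature flow through area-preserving diffeomorphisms $\Omega\to\tO$, the function $P[f_t]$ is constant on each $\Gamma_j$ (see Section 2). Thus the boundary condition only asks that these constants do not change in time. Since $|\beta|<\pi/2$, the non-strict form of \eqref{init} is necessary for a solution to exist. If all $k_j\le\pi$, then every $f_0$ satisfies \eqref{init} for some $c$, because the oscillation of $\psi_j(\phi)-\phi$ is less than $k_j$. When $P[f_0]\ne c$ we do not claim that the flow is unique, but its limit is unique by Theorem \ref{t2}.
\end{remark}

\begin{remark}
By the Gauss--Bonnet formula, the surfaces are discs if $K\ge0$, and \eqref{bal} reduces to equality of the areas if $m=1$. For $m\ge2$ equality of the areas is not sufficient, in contrast with the theorems of Schoen and Brendle.
\end{remark}

In the plane we obtain a flow that reaches the optimal transport map through rearrangements of a given map. A different, nonlocal flow was proposed for this purpose in \cite{AHT}, and its convergence for data near the optimal map was proved in \cite{NN}.

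\begin{corollary}\label{c1}
Let $\Omega,\tO\subset\R^2$, and let $f_0:\Omega\to\tO$ be an area-preserving diffeomorphism with $\langle\nu,\tilde\nu\circ f_0\rangle>0$ on $\partial\Omega$. Then there is a mean curvature flow of area-preserving diffeomorphisms that starts at $f_0$ and converges exponentially to $Du$, where $u$ is convex, $\det D^2u=1$ and $Du(\Omega)=\tO$.
\end{corollary}

The paper is arranged as follows. In Section 2 we reduce \eqref{flow} locally in time to a scalar Dirichlet problem, and we describe the space of compatible initial maps. Section 3 contains the a priori estimates. The boundary estimates use convexity only in a collar. For $K<0$ the maximum principle gives an interior gradient bound that deteriorates in time, and we make it uniform by combining the decay of the mean curvature form with an area bound and a compactness argument. The main results are proved in Section 4.

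\section{The short-time existence of the flow}

Repeated indices are summed. Let $\omega,\tilde\omega$ be the area forms. For a positive orthonormal frame $(e_1,e_2)$ on $\Omega$, define $\varpi$ by $\nabla e_1=\varpi\,e_2$, so that $d\varpi=-K\omega$. Define $\tilde\varpi$ in the same way. Such frames exist globally, since the boundaries are nonempty.

Let $f$ be an area-preserving diffeomorphism. In these frames
$$df=R_\Theta S,$$
where $R_\Theta$ is the rotation by $\Theta$ and $S$ is symmetric with positive eigenvalues $\lambda,\lambda^{-1}$. Both $g^{-1}$ and $df\,g^{-1}df^{T}$ have the eigenvalues
\begin{equation}\label{tr}
\frac1{1+\lambda^2},\quad\frac{\lambda^2}{1+\lambda^2},\qquad\text{whose sum is }1 .
\end{equation}
The one-form
\begin{equation}\label{alpha}
\alpha=\alpha[f]=d\Theta+f^*\tilde\varpi-\varpi
\end{equation}
is closed and does not depend on the frames. Using the frames $(\tau,\nu)$ and $(\tilde\tau,\tilde\nu)$ we find
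\begin{equation}\label{dP}
\alpha|_{T\partial\Omega}=d\beta+f^*(\tilde\kappa\,d\tilde s)-\kappa\,ds,
\end{equation}
which equals $dP[f]$ when \eqref{bal} holds. For a one-form $\xi$ let $X_\xi$ be the vector field with $\omega(X_\xi,\cdot)=-\xi$, that is, $X_\xi=(-\xi_2,\xi_1)$. The next lemma is the form that the standard identities for the Lagrangian angle take for graphs.

\begin{lemma}\label{var}
{\rm(i)} We have $g^{ij}\nabla_i\nabla_jf=df(X_\alpha)$. If $H$ is the mean curvature vector of $\Sigma$, then $\alpha=(\omega-\tilde\omega)(H,\cdot)|_\Sigma$. In particular $f$ is minimal Lagrangian if and only if $\alpha=0$.

{\rm(ii)} Let $f_t$ be a smooth family of marked area-preserving diffeomorphisms. Write $\partial_tf=df(X_\xi)$ and $\mu=\partial_t\Theta+\tilde\varpi(\partial_tf)$. Then
$$\mu=g^{ij}\nabla_i\xi_j+\alpha(X_\xi),\qquad \partial_t\alpha=d\mu+K\xi,\qquad \mu|_{\partial\Omega}=\partial_tP .$$
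\end{lemma}

\begin{proof}
At a given point choose frames with vanishing connection forms and $df=\operatorname{diag}(\lambda,\lambda^{-1})$. A variation $M$ of this matrix changes $\Theta$ by $(M_{21}-M_{12})/(\lambda+\lambda^{-1})$. Together with $\det df=1$ this gives
$$\alpha_k=\frac{f^2_{1k}-f^1_{2k}}{\lambda+\lambda^{-1}},\qquad \lambda^{-1}f^1_{1k}+\lambda f^2_{2k}=0 .$$
Hence
$$df(X_\alpha)=(-\lambda\alpha_2,\lambda^{-1}\alpha_1)=\frac{(f^1_{11}+\lambda^2f^1_{22},\ f^2_{11}+\lambda^2f^2_{22})}{1+\lambda^2}=g^{ij}\nabla_i\nabla_jf .$$
The vector $H$ is the normal part of $(0,g^{ij}\nabla_i\nabla_jf)$, the graph is Lagrangian for $\omega-\tilde\omega$, and
\begin{equation}\label{vel}
(\omega-\tilde\omega)\big((0,df(X_\xi)),\cdot\big)|_\Sigma=\xi .
\end{equation}
This proves (i).

For (ii) we have $\nabla_t\,df=df\circ\nabla X_\xi+\nabla_{X_\xi}df$. The second term contributes $\alpha(X_\xi)$ to $\mu$, and the first contributes
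$$\frac{\lambda^{-1}\nabla_1\xi_1+\lambda\nabla_2\xi_2}{\lambda+\lambda^{-1}}=g^{ij}\nabla_i\xi_j .$$
Read on space-time, formula \eqref{alpha} defines the form $\hat\alpha=\alpha+\mu\,dt$. There $f^*\tilde\omega=\omega-dt\wedge\xi$, so $d\hat\alpha=K\,dt\wedge\xi$, which is the second identity. The space-time version of \eqref{dP} says that $\hat\alpha=dP$ on the lateral boundary, which gives the third.
\end{proof}

Along a mean curvature flow of diffeomorphisms onto $\tO$, the field $X_\alpha$ is tangent to $\partial\Omega$. Therefore $\alpha(\tau)=0$, and $P[f_t]$ is locally constant, as stated in the introduction.

From now until Section 4 we assume \eqref{bal}. Fix a marked isotopy class and let $\mathcal A_c$ be the set of area-preserving diffeomorphisms in it with $P[f]=c$.

\begin{lemma}\label{chart}
Let $f_0\in\mathcal A_c$ and $\alpha_0=\alpha[f_0]$. The area-preserving diffeomorphisms $C^1$-close to $f_0$ are parametrized by the $C^1$-small closed one-forms $\xi$ on $\Omega$ with $\xi(\tau)=0$. In this parametrization the mean curvature flow is $\partial_t\xi=\alpha[\xi]$, and
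\begin{equation}\label{aF}
\alpha[\xi]=\alpha_0+K\xi+d\F[\xi],\qquad \F[\xi]=P[\xi]-c\quad\text{on }\partial\Omega .
\end{equation}
Here $\F[\xi]$ is a smooth function of the point, of $\xi$ and of $\nabla\xi$, with $\F[0]=0$. Its linearization at $0$ is $g^{ij}\nabla_i\xi_j$ plus a term of order zero in $\xi$, and this term vanishes if $\alpha_0=0$.
\end{lemma}

\begin{proof}
We use a Weinstein neighborhood adapted to the boundary, as in \cite[Lemma 2.10]{SY}. Enlarge both surfaces slightly, extend $f_0$ to an area-preserving map, and use it to identify them. In a collar choose coordinates $(s,r)$ with $\omega=ds\wedge dr$ and $\Omega=\{r\ge0\}$, and write $(s',r')$ for the same coordinates on the second factor. Put
$$\zeta=\Big(\frac{s+s'}2,\frac{r+r'}2\Big),\qquad \xi=(r'-r,\ s-s').$$
Then $\omega-\tilde\omega=d\ell$ with $\ell=\xi_i\,d\zeta_i$. By the relative form of Weinstein's theorem, after shrinking the collar this chart extends to an identification of a neighborhood of the graph of $f_0$ with a neighborhood of the zero section of the cotangent bundle. The form $\ell$ becomes the Liouville form, and $\partial\Omega\times\partial\tO$ becomes the conormal bundle $\{\zeta_2=0,\ \xi_1=0\}$. This gives the parametrization. Contracting the velocity of a family $\xi_t$ with $d\ell$ gives $\partial_t\xi$, so by Lemma \ref{var}(i) the flow is $\partial_t\xi=\alpha[\xi]$.

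Use global frames. The form $\tilde\varpi-\varpi-K\ell$ is closed, so it equals $\pi^*\sigma_0+dG$. Here $\pi$ is the bundle projection, $\sigma_0$ is the restriction of the form to the zero section, and $G$ vanishes on the zero section. Put
$$\F[\xi]=\Theta[\xi]-\Theta[0]+G(\zeta,\xi).$$
The first identity in \eqref{aF} follows from \eqref{alpha}. Since $\ell$ and $\pi^*\sigma_0$ vanish along the fibers, $\F[\xi](\zeta)$ is the integral of the form $\hat\alpha$ of the family $t\xi$, $0\le t\le1$, along the path with $\zeta$ fixed. The remaining assertions now follow from \eqref{vel} and Lemma \ref{var}(ii).
\end{proof}

\begin{proposition}\label{short}
For $f_0\in\mathcal A_c$ there is $T>0$ such that \eqref{flow} has a unique solution in $C^{2+\gamma,1+\gamma/2}(\Omega\times[0,T])$. The time $T$ and the bound for this norm are uniform when $f_0$ ranges over a smooth compact family.
\end{proposition}

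\begin{proof}
Let $q(t)=\int_0^te^{Ks}ds$, so that $q'=Kq+1$. Consider
\begin{equation}\label{scalar}
\left\{\begin{aligned}
\partial_tu&=\F[du+q(t)\alpha_0]+Ku, && t>0,\quad\zeta\in\Omega,\\
u&=0, && t=0\ \text{ or }\ \zeta\in\partial\Omega .
\end{aligned}\right.
\end{equation}
This equation is parabolic near $u=0$, $t=0$, and the first order compatibility condition holds because $\F[0]=0$. The linear Schauder theory \cite[Ch.~IV, Theorem 5.2]{LSU} and the inverse function theorem give a solution $u\in C^{3+\gamma,(3+\gamma)/2}$ for a short time, with the stated uniformity. It is smooth for $t>0$, and unique by the maximum principle.

The form $\xi=du+q\alpha_0$ is closed, and $\xi(\tau)=0$ since $\alpha_0(\tau)=0$. By \eqref{aF} it satisfies $\partial_t\xi=\alpha[\xi]$. On $\partial\Omega$, equation \eqref{scalar} gives $\F[\xi]=0$, that is, $P=c$. Conversely, if $\xi$ represents a solution of \eqref{flow}, then $u=\int_0^te^{K(t-s)}\F[\xi_s]\,ds$ satisfies $\xi=du+q\alpha_0$ and solves \eqref{scalar}. This proves uniqueness.
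\end{proof}

We shall also need a supply of initial maps.

\begin{lemma}\label{conn}
For every $c\in\R^m$ the set $\mathcal A_c$ is nonempty, and any two of its elements are joined by a smooth path in $\mathcal A_c$.
\end{lemma}

\begin{proof}
Let $F$ be any diffeomorphism in the marked class, with lifts $\psi_j^F$. Let $\psi_j$ be lifts of circle diffeomorphisms satisfying \eqref{init}. We deform $F$, in three steps, to an element of $\mathcal A_c$ with lifts $\psi_j$. Let $r$ be the distance to $\partial\Omega$, and let $\chi(r)\in[0,1]$ be a cutoff function supported in a collar and equal to $1$ near $r=0$.

First, precompose $F$ with the diffeomorphism
$$(\phi,r)\mapsto\big((1-\chi)\phi+\chi\,(\psi_j^F)^{-1}(\psi_j(\phi)),\ r\big).$$
The lifts are now $\psi_j$.

Second, precompose with the time-one maps of $\chi r\,p_1(\phi)\tau$ and $\chi r\,p_2(\phi)\nu$. These fix $\partial\Omega$, and their differentials there are a shear and a normal dilation. There is a unique choice of $p_1,p_2$ after which $dF$ has the form \eqref{ab} with $\beta=c_j+\phi-\psi_j(\phi)$.

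Third, the form $F^*\tilde\omega-\omega$ now vanishes at the points of $\partial\Omega$, and its integral is zero. It has a primitive that is $O(r^2)$ and depends linearly on it. To find one, integrate in $r$ in the collar and multiply by $\chi$; the remainder is supported in a fixed compact subset of the interior and has integral zero, so it has a compactly supported primitive. Moser's deformation with this primitive makes $F$ area-preserving. Its vector field is $O(r^2)$, so $F$ and $dF$ do not change on $\partial\Omega$.

The choice $\psi_j(\phi)=\phi+c_j$ shows that $\mathcal A_c\neq\emptyset$. The construction depends smoothly on parameters, and it does nothing if $F\in\mathcal A_c$ and $\psi_j=\psi_j^F$. Given $f^0,f^1\in\mathcal A_c$, apply it to a marked isotopy between them and to the lifts $(1-s)\psi_j^0+s\psi_j^1$, which satisfy \eqref{init}.
\end{proof}

\section{Preliminary results}

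In this section $f_0\in\mathcal A_c$, and $f$ is the solution given by Proposition \ref{short} on its maximal interval $[0,T)$. We write
\begin{equation}\label{data}
\alpha[f_0]=dv_0+\sigma,\qquad v_0|_{\partial\Omega}=0,
\end{equation}
where $\sigma$ is a closed form with $\sigma(\tau)=0$. If $K\ge0$, then $\Omega$ is a disc and we take $\sigma=0$. Unless stated otherwise, constants depend only on the two surfaces and on bounds for
\begin{equation}\label{bounds}
\sup|df_0|,\qquad\sup|v_0|,\qquad\|\sigma\|_{C^k},\quad k\ge0 .
\end{equation}
In particular they do not depend on $T$ or on the higher derivatives of $f_0$.

Define
$$L=\partial_t-g^{ij}\nabla_i\nabla_j .$$
This is the heat operator $\frac d{dt}-\Delta_{\Sigma_t}$ of the flow written on $\Omega$, where $\frac d{dt}$ is the derivative along the normal motion. If $\Psi$ is a smooth function on an open subset of $\Omega\times\tO$, the chain rule and \eqref{flow} give
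\begin{equation}\label{amb}
L\big[\Psi(x,f(x,t))\big]=-\operatorname{tr}_{T\Sigma_t}\operatorname{Hess}\Psi .
\end{equation}
The right side is bounded independently of $df$.

There are $\epsilon>0$ and a smooth function $w>0$ on $\Omega$ with $\nabla^2w\le-(K+2\epsilon)w$. For $K<0$ take $w=1$ and $2\epsilon=-K$. For $K\ge0$ the convex disc $\Omega$ is isometric to a domain in the plane or in an open hemisphere. If $d$ is the distance to the origin or to the pole, take $w=R^2-d^2$ or $w=\cos(\sqrt Kd)-R^{-1}$ respectively, with $R$ large. By \eqref{tr},
\begin{equation}\label{w}
g^{ij}\nabla_i\nabla_jw+Kw\le-2\epsilon w .
\end{equation}

\begin{lemma}[Phase estimate]\label{phase}
We have $\alpha=dv+e^{Kt}\sigma$, where $v=0$ on $\partial\Omega$ and
\begin{equation}\label{veq}
Lv=Kv+e^{Kt}g^{ij}\nabla_i\sigma_j,\qquad |v|\le Ce^{-\epsilon t}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{var} with $\xi=\alpha$. Since $\alpha(X_\alpha)=0$, we get $\partial_t\alpha=d\mu+K\alpha$ with $\mu=g^{ij}\nabla_i\alpha_j$, and $\mu=0$ on $\partial\Omega$. So the class of $e^{-Kt}\alpha$ in $H^1(\Omega,\partial\Omega)$ is constant, and $\alpha=dv+e^{Kt}\sigma$ for a unique $v$ vanishing on $\partial\Omega$. The function $\partial_tv-Kv-\mu$ has zero differential and vanishes on $\partial\Omega$, which gives the equation. By \eqref{w},
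$$(L-K)(e^{-\epsilon t}w)\ge\epsilon e^{-\epsilon t}w .$$
The last term of the equation is zero if $K\ge0$ and $O(e^{-2\epsilon t})$ if $K<0$. Hence $\pm Ce^{-\epsilon t}w$ are barriers for $v$.
\end{proof}

Let $h$ be a smooth function on $\Omega$ that is positive in the interior and equals $r-r^2$ near $\partial\Omega$, where $r$ is the distance to the boundary. Define $\tilde h$ in the same way. On $\partial\Omega$ the Hessian of $h$ has the eigenvalues $-\kappa$ and $-2$. By \eqref{tr} and \eqref{amb} we can therefore fix $\delta>0$ so small that $\{h\le\delta\}$ and $\{\tilde h\le\delta\}$ are geodesic collars and
\begin{equation}\label{Lh}
Lh\ge(1+|K|)\delta\ \text{ where }h\le\delta,\qquad L(\tilde h\circ f)\ge\delta\ \text{ where }\tilde h\circ f\le\delta .
\end{equation}
The next lemma is a local parabolic form of an estimate in \cite[Section 2]{B}.

\begin{lemma}\label{comp}
We have $C_1^{-1}h\le\tilde h\circ f\le C_1h$. In particular $C_1^{-1}\le a\le C_1$ on $\partial\Omega$.
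\end{lemma}

\begin{proof}
Take $C_1$ large. The function $C_1h-\tilde h\circ f$ vanishes on $\partial\Omega$, and it is nonnegative at $t=0$ and where $h\ge\delta$. By \eqref{amb} and \eqref{Lh} it is a strict supersolution of $L$ where $h<\delta$. So it has no negative minimum. The same argument applies to $C_1\tilde h\circ f-h$, since $f_0^{-1}$ obeys the same gradient bound as $f_0$. Finally $\partial_\nu h=1$ and $\partial_\nu(\tilde h\circ f)=a^{-1}$.
\end{proof}

It remains to bound the entry $b$ in \eqref{ab}, which amounts to a uniform obliqueness estimate. We place a barrier at a space-time minimum on the boundary, as in \cite[Lemma 8.1]{SS} and \cite[Lemma 3.4]{H}. For elliptic versions see \cite{U1} and \cite[Section 4]{B}.

\begin{lemma}[Obliqueness]\label{obl}
We have $\cos\beta\ge C_2^{-1}$ on $\partial\Omega\times[0,T)$.
\end{lemma}

\begin{proof}
Fix $j$ and $T'<T$. Let $N$ be the component of $\{h\le\delta/C_1\}$ containing $\Gamma_j$. By Lemma \ref{comp}, $f_t(N)$ lies in the collar of $\tilde\Gamma_j$. Extend $\phi$ and $\tilde\phi$ to the collars so that they are constant along normal geodesics. The function
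$$B=c_j+\phi-\tilde\phi\circ f$$
is defined modulo $k_j$ on $N\times[0,T']$, and on $\Gamma_j\times[0,T']$ it has the real lift $\beta$. As $N$ retracts onto $\Gamma_j$, this lift extends to $N\times[0,T']$. We denote it again by $B$. Locally $\cos B$ is the restriction of a function on $\Omega\times\tO$ whose derivatives are bounded independently of the branch. Thus $|L\cos B|\le C$ by \eqref{amb}.

Let $\cos\beta$ attain its minimum over $\Gamma_j\times[0,T']$ at $(x_0,t_0)$, and put
$$\Phi=\cos B-\cos\beta(x_0,t_0)+C_0h .$$
Then $\Phi\ge0$ on $\Gamma_j\times[0,T']$. For $C_0$ large we also have $\Phi\ge0$ on the inner boundary of $N$, and at $t=0$ by the bound on $df_0$. Moreover $L\Phi\ge0$ by \eqref{Lh}. The maximum principle gives $\Phi\ge0$, and hence $\partial_\nu\Phi(x_0,t_0)\ge0$.

By \eqref{ab}, $\partial_\nu B=-\tilde\kappa b=\tilde\kappa(a+a^{-1})\tan\beta$. So at $(x_0,t_0)$
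$$\tilde\kappa\,(a+a^{-1})\,\frac{\sin^2\beta}{\cos\beta}\le C_0 .$$
Since $a+a^{-1}\ge2$ and $\min\tilde\kappa>0$, the lemma follows.
\end{proof}

Let $\eta=2/(\lambda+\lambda^{-1})\in(0,1]$. This is the value of $\omega+\tilde\omega$ on a positive orthonormal basis of $T\Sigma$, and a lower bound for $\eta$ is a bound for $df$ and $df^{-1}$. Let $A$ be the second fundamental form of $\Sigma_t$. We use the following pointwise formulas of Wang \cite{W1}, \cite[Section 2]{W2}:
$$L\eta=\eta\,(2|A|^2-|H|^2)+K\eta(1-\eta^2),\qquad |H|^2\le\tfrac43|A|^2 .$$
With $K_-=\max\{-K,0\}$ they imply
\begin{equation}\label{eta}
L\eta\ge-K_-\eta .
\end{equation}

\begin{lemma}\label{grad}
We have $\eta\ge C_3^{-1}e^{-K_-t}$ on $\Omega$, and $\eta\ge C_3^{-1}(\delta-h)$ on $\{h\le\delta\}$.
\end{lemma}

\begin{proof}
On $\partial\Omega$ we have $\eta=2\cos\beta/(a+a^{-1})$, which is bounded below by Lemmas \ref{comp} and \ref{obl}. The function $e^{-K_-t}$ is a solution of $L+K_-$. By \eqref{Lh}, $\delta-h$ is a subsolution on $\{h\le\delta\}$. Both claims follow from \eqref{eta} by comparison.
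\end{proof}

Next we show that a gradient bound controls all derivatives, up to the boundary.

\begin{lemma}\label{reg}
Let $D'\Subset D$ be relatively open subsets of $\Omega$, and suppose that $|df|\le\Lambda$ on $D\times[t_1,t_2]$. Then $f$ is uniformly $\frac12$-H\"older continuous in $t$ on $D'\times[t_1,t_2]$. For every $t_*>0$, all derivatives of $f$ are bounded on $D'\times[t_1+t_*,t_2]$. The bounds depend in addition on $D,D',\Lambda,t_*$, but not on $t_1,t_2$.
\end{lemma}

\begin{proof}
We shrink the space-time domain in each step without further mention.

\emph{Step 1: H\"older estimates.} The operator $L$ is uniformly parabolic on $D$. By \eqref{veq} and the Krylov--Safonov estimate with zero boundary values \cite[Ch.~VII]{Li}, $v$ is bounded in $C^{\gamma,\gamma/2}$ for some $\gamma\in(0,1)$.

Let $y$ be a smooth function on $\tO$, and let $\varphi$ be a mollifier supported in an interior disc of radius $r$ in $D$. Since $\partial_tf=df(X_\alpha)$,
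$$\frac d{dt}\int\varphi\,(y\circ f)\,\omega=\int\varphi\,\alpha\wedge d(y\circ f)=\int(e^{Kt}\varphi\,\sigma-v\,d\varphi)\wedge d(y\circ f)=O(r^{-1}).$$
As $f$ is Lipschitz in $x$, it follows that $\operatorname{dist}(f(x,t),f(x,t'))\le C(r+|t-t'|/r)$ for all small $r$, up to the boundary. Taking $r=|t-t'|^{1/2}$ proves the first claim.

\emph{Step 2: $f_t$ is bounded in $C^{1,\gamma}$.} Fix $t$ and a point $x_0\in\partial\Omega$; interior points are treated in the same way without the boundary condition. Take isothermal coordinates $x$ and $y$ centered at $x_0$ and $f(x_0)$ in which the boundaries are straight, and use the normalized coordinate frames. Then $Dy=\rho R_\Theta S$, where $\rho$ is the ratio of the conformal factors. The function $\rho$ is uniformly Lipschitz. So is $\Theta-v$, by \eqref{alpha} and Lemma \ref{phase}, and hence $\Theta$ is bounded in $C^\gamma$. Rotate $x$ and dilate $y$ so that $\Theta(0)=0$ and $\rho(0)=1$. Locally the target is now $\{y_2\ge0\}$ and the source is $\{x_2\ge x_1\tan\beta(x_0)\}$, where $\tan\beta(x_0)$ is bounded.

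In a neighborhood of definite size $\Theta$ is small, so $\partial y_2/\partial x_2\ge C^{-1}$. Thus $(p,q)=(x_1,y_2)$ are uniformly bi-Lipschitz coordinates, covering a half-disc $B_r^+\subset\{q\ge0\}$ of definite radius. For $U=x_2$ and $W=y_1$, regarded as functions of $(p,q)$, we have
$$Dy=\frac1{U_q}\begin{pmatrix}W_pU_q-W_qU_p&W_q\\-U_p&1\end{pmatrix}.$$
The conditions that this matrix has determinant $\rho^2$ and rotation angle $\Theta$ read
$$\begin{aligned}
W_p-U_q&=E_1:=(\rho^2-1)U_q,\\
W_q+U_p&=E_2:=-(1+W_pU_q-W_qU_p)\tan\Theta .
\end{aligned}$$
Consequently $\Delta U=\partial_pE_2-\partial_qE_1$, and $U=p\tan\beta(x_0)$ on $\{q=0\}$.

Let $J(r')$ be the $C^\gamma$ seminorm of $(DU,DW)$ on $B_{r'}^+$. It is finite because $f_t$ is smooth. The first derivatives of $U,W$ are bounded, and $|\rho^2-1|+|\tan\Theta|\le Cr^\gamma$ on $B_r^+$. The Schauder estimate for equations in divergence form \cite[Section 8.11]{GT} gives, for $r'<r''\le r$,
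$$J(r')\le C[E]_{\gamma;B_{r''}^+}+C(r''-r')^{-\gamma}\le Cr^\gamma J(r'')+C(r''-r')^{-\gamma}.$$
Fix $r$ with $Cr^\gamma\le\frac12$. The usual iteration then bounds $J(r/2)$.

\emph{Step 3: higher derivatives.} We write $C^{k+\gamma}$ for the parabolic H\"older spaces. Interpolating between Steps 1 and 2 and decreasing $\gamma$, we find that $df$ is bounded in $C^\gamma$.

Suppose that $df$ is bounded in $C^{k+\gamma}$. Near the boundary let $y=\tilde h$, and in the interior let $y$ be a local coordinate on $\tO$. The functions $v$ and $y\circ f$ satisfy \eqref{veq} and \eqref{amb}, with zero boundary values, so they are bounded in $C^{k+2+\gamma}$ by the Schauder estimates. Next,
$$\partial_tf=df(X_\alpha),\quad d(\Theta-v)=e^{Kt}\sigma+\varpi-f^*\tilde\varpi,\quad\partial_t(\Theta-v)=-Kv-\tilde\varpi(\partial_tf).$$
These identities bound $f$ and $R_\Theta$ in $C^{k+1+\gamma}$.

We recover $df$ as in \cite[Section 6]{B}. We have $\nabla(y\circ f)=Se$ with $e=R_\Theta^{-1}\nabla y\neq0$. In an orthonormal basis starting with $e/|e|$, this determines $S_{11}\ge\Lambda^{-1}$ and $S_{12}$, and then $S_{22}=(1+S_{12}^2)/S_{11}$. So $df$ is bounded in $C^{k+1+\gamma}$, and the lemma follows by induction.
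\end{proof}

\begin{corollary}\label{long}
We have $T=\infty$. All derivatives of $f$ are bounded on $\Omega\times[t_*,t_*^{-1}]$ in terms of $t_*\in(0,1)$, and on $\{h\le\delta/3\}\times[1,\infty)$.
\end{corollary}

\begin{proof}
The bounds follow from Lemmas \ref{grad} and \ref{reg}. If $T$ were finite, $f_t$ would converge smoothly to an element of $\mathcal A_c$ as $t\to T$, and Proposition \ref{short} would extend the solution.
\end{proof}

We now remove the dependence on time from the interior gradient bound.

\begin{lemma}\label{unif}
We have $\eta\ge C_4^{-1}$ on $\Omega\times[0,\infty)$.
\end{lemma}

\begin{proof}
By Lemma \ref{grad} we may assume that $K<0$. In the two arguments by contradiction below, the solution may change along the sequence, among solutions with the same bounds \eqref{bounds}. The constants therefore have the stated dependence.

\emph{Step 1: the area of $\Sigma_t$ is bounded.} Interpolating between \eqref{veq} and the collar bounds of Corollary \ref{long}, we get $|\partial_tf|\le C|\alpha|\le Ce^{-\epsilon t/2}$ on $\partial\Omega$ for $t\ge1$. The length of $\partial\Sigma_t$ is at most $|\partial\Omega|+|\partial\tO|$. If $n$ is the outer conormal, then
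$$\frac d{dt}|\Sigma_t|=-\int_{\Sigma_t}|H|^2+\int_{\partial\Sigma_t}\langle(0,\partial_tf),n\rangle\le Ce^{-\epsilon t/2}.$$
The area of $\Sigma_1$ is bounded by Lemma \ref{grad}, so the claim follows.

\emph{Step 2: $|A|$ is bounded for $t\ge1$.} We blow up, as Wang does in the closed case \cite[Section 4]{W2}. If the claim fails, there are points $(x_k,t_k)$ with
$$\Lambda_k=|A|(x_k,t_k)=\max_{\Omega\times[1,t_k]}|A|\to\infty .$$
By Corollary \ref{long}, $t_k\to\infty$ and $h(x_k)>\delta/3$. Rescale the ambient metric by $\Lambda_k^2$. By the standard interior derivative estimates for the mean curvature flow, a subsequence of the pointed surfaces $\Sigma_{t_k}$ converges smoothly to a complete connected immersed surface $\Sigma'\subset\R^2_x\times\R^2_y$ without boundary. At the base point of $\Sigma'$ we have $|A|=1$.

Rotate the frames by constants so that $\Theta(x_k,t_k)=0$. We have $v\to0$ uniformly, and the forms $\sigma,\varpi,\tilde\varpi$ tend to zero in the rescaled metrics. So \eqref{alpha} shows that $\Theta\to0$ locally uniformly. Every tangent plane of $\Sigma'$ is therefore a limit of graphs of positive symmetric matrices $S$ with $\det S=1$. On such a graph
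$$d(x-y)=(I-S)(I+S)^{-1}d(x+y),$$
and the matrix on the right is symmetric, trace-free and of norm at most $1$. These properties pass to the limit.

We finish as in the classical proof of J\"orgens' theorem. The map $x+y:\Sigma'\to\R^2$ does not shorten tangent vectors. Since $\Sigma'$ is complete, it is a covering and hence a diffeomorphism. In this coordinate $x-y$ is an entire antiholomorphic function with bounded derivative. So $\Sigma'$ is a plane, which is a contradiction.

\emph{Step 3.} Suppose that $\eta(x_k,t_k)\to0$. By Lemma \ref{grad}, $t_k\to\infty$ and $h(x_k)>\delta/2$ for large $k$. Join $x_k$ to the set $\{h=\delta/3\}$ by a shortest path in $\Sigma_{t_k}$. This path stays at a definite distance from $\partial\Sigma_{t_k}$. By Step 2, intrinsic discs of a fixed small radius centered on it have area bounded below. Hence Step 1 bounds the length of the path.

By Step 2 and the interior derivative estimates, neighborhoods of fixed width of these paths subconverge smoothly to a connected immersed surface in $\Omega\times\tO$. By Lemma \ref{phase}, the integrals of $\alpha$ along curves of bounded length tend to zero. So the limit is minimal, and $H\to0$ together with its derivatives. Since $\omega+\tilde\omega$ is parallel, $|\frac{d\eta}{dt}|\le C|\nabla H|\to0$. Thus \eqref{eta} gives
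$$\Delta\eta\le K_-\eta,\qquad\eta\ge0$$
on the limit surface. There $\eta$ vanishes at one end of the limit path, and by Lemma \ref{grad} it is positive at the other. This contradicts the strong maximum principle.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose first that $P[f_0]=c$. Proposition \ref{short} and Corollary \ref{long} give a unique solution for all time. By Lemmas \ref{unif} and \ref{reg},
\begin{equation}\label{f1}
|df|\le C,\qquad\operatorname{dist}(f_t,f_0)\le C\sqrt t,
\end{equation}
and all derivatives of $f$ are bounded on $\Omega\times[t_*,\infty)$ for each $t_*>0$. Interpolation with \eqref{veq} gives $\|\alpha\|_{C^k}\le C_ke^{-\epsilon t/2}$, and so
\begin{equation}\label{f2}
\|\partial_tf\|_{C^k(\Omega)}\le C_ke^{-\epsilon t/2},\qquad t\ge1 .
\end{equation}
Hence $f_t$ converges exponentially to an element $f_\infty\in\mathcal A_c$ with $\alpha[f_\infty]=0$. All constants here depend on $f_0$ only through \eqref{bounds}.

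Now assume only \eqref{init}. We approximate $f_0$ by elements of $\mathcal A_c$ for which \eqref{bounds} stays bounded. In a collar choose coordinates $(s,r)$ with $\omega=ds\wedge dr$, such that $r=0$ and $(\partial_s,\partial_r)=(\tau,\nu)$ on $\partial\Omega$. Let $\chi$ be a smooth function with small support and $\chi(r)=-r^2/2$ near $0$. For $l\in\mathbb N$ put
$$Q_l=l^{-2}p(s)\chi(lr),$$
and let $\Psi_l^z$, $0\le z\le1$, be the flow of $X_{dQ_l}$. These maps preserve area and fix $\partial\Omega$. Precomposing $f_0$ with $\Psi_l^1$ replaces $b$ by $b+ap$ in \eqref{ab}. By \eqref{init} we can choose $p$, independently of $l$, so that $f_0^l=f_0\circ\Psi_l^1$ belongs to $\mathcal A_c$.

The fields $X_{dQ_l}$ are bounded in $C^1$ and tend to zero uniformly. So $f_0^l\to f_0$ uniformly, and the differential of $f_0\circ\Psi_l^z$ is bounded together with its derivative in $z$. In particular the function $\mu$ of this family is bounded independently of $l$. Lemma \ref{var}(ii) gives
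$$\alpha[f_0^l]=\alpha[f_0]+du_l,\qquad u_l=\int_0^1\mu\,dz+KQ_l .$$
The functions $u_l$ are uniformly bounded, and they all equal $c-P[f_0]$ on $\partial\Omega$. If $\alpha[f_0^1]=dv_0+\sigma$ as in \eqref{data}, then
$$\alpha[f_0^l]=d(v_0+u_l-u_1)+\sigma .$$
Thus \eqref{bounds} is bounded independently of $l$.

The flows starting at $f_0^l$ therefore satisfy \eqref{f1}, \eqref{f2} and the derivative bounds uniformly. A subsequence converges smoothly on compact subsets of $\Omega\times(0,\infty)$ to a flow in $\mathcal A_c$ with the same estimates. By \eqref{f1} it attains the marked initial map $f_0$, and by \eqref{f2} it converges exponentially to a minimal Lagrangian diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $f$ is minimal Lagrangian, then $|\Omega|=|\tO|$ and $\alpha=0$. Since $\beta$ is single-valued, integrating \eqref{dP} over $\Gamma_j$ gives \eqref{bal}. It follows that $dP[f]=0$, so $P[f]\in\R^m$. Conversely, assume \eqref{bal} and let $c\in\R^m$. By Lemma \ref{conn} and Theorem \ref{t1}, $\mathcal A_c$ contains a minimal Lagrangian diffeomorphism. It remains to show that it contains only one.

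We first show that minimal elements of $\mathcal A_c$ are isolated in $C^1$. Apply Lemma \ref{chart} at one of them. A nearby one corresponds to a form $\xi$ with
$$K\xi+d\F[\xi]=0,\qquad\F[\xi]|_{\partial\Omega}=0 .$$
If $K\ne0$, put $u=-\F[\xi]/K$. If $K=0$, then $\F[\xi]=0$ and $\Omega$ is a disc, and we let $u$ be the primitive of $\xi$ vanishing on $\partial\Omega$. In both cases
$$\xi=du,\qquad\F[du]+Ku=0,\qquad u|_{\partial\Omega}=0 .$$
By the mean value theorem, $u$ solves a linear equation
$$a^{ij}\nabla_i\nabla_ju+b^i\nabla_iu+Ku=0,$$
where $(a^{ij},b^i)$ is uniformly close to $(g^{ij},0)$ if $\xi$ is $C^1$-small. By \eqref{w}, $w$ is a positive strict supersolution of this equation. The maximum principle for $u/w$ gives $u=0$.

Now let $f^0,f^1\in\mathcal A_c$ be minimal. By Lemma \ref{conn} they are joined by a smooth path $f^s$ in $\mathcal A_c$. Let $f^s_t$ be the flow starting at $f^s$. The bounds \eqref{bounds} can be taken uniform in $s$.

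For fixed $t>0$ the map $s\mapsto f^s_t$ is continuous in $C^1$. Indeed, if $s_k\to s$, then by Proposition \ref{short} and Corollary \ref{long} every subsequence of the flows $f^{s_k}_t$ has a further subsequence converging to a $C^{2+\gamma,1+\gamma/2}$ solution that starts at $f^s$. By uniqueness this solution is $f^s_t$.

By \eqref{f2} the convergence $f^s_t\to f^s_\infty$ is uniform in $s$. So $f^s_\infty$ is a continuous path of minimal elements of $\mathcal A_c$. These are isolated, and therefore the path is constant. The flows starting at $f^0$ and $f^1$ are stationary, so $f^0=f^0_\infty=f^1_\infty=f^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Let $\phi,\tilde\phi$ be the angles that $\tau,\tilde\tau$ make with the horizontal axis. Then $\langle\nu,\tilde\nu\circ f_0\rangle=\cos(\psi_1(\phi)-\phi)$, so $f_0$ has a marking that satisfies \eqref{init} with $c=0$. In the standard frames of $\R^2$ we have $\alpha=d\Theta$, and $P\equiv\Theta$ modulo $2\pi$ on $\partial\Omega$. The limit given by Theorem \ref{t1} therefore has $R_\Theta=I$. This means that $Df_\infty$ is symmetric and positive definite, so $f_\infty=Du$ with $u$ convex.
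\end{proof}

\end{document}
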